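\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nolistsep}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title{Sums of Cycles and of Perfect Matchings with Large Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which edge weightings of a graph are nonnegative integer combinations of cycles, or of perfect matchings. We prove that two conjectures of Seymour, the weighted cycle double cover conjecture and the generalized Berge--Fulkerson conjecture, hold whenever all nonzero weights exceed a fixed polynomial in the size of the graph. The cut inequalities may be tight or nearly tight. Both results follow from a decomposition theorem whose only arithmetic hypothesis concerns contractions onto the Petersen graph. We also show that, however large the weights, these combinations are not characterized by cone and lattice conditions, even when the lattice condition is imposed face by face.
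\end{abstract}

\section{Introduction}

Many covering problems ask whether a vector is a sum of incidence vectors of subgraphs of a given kind. Such a vector must lie in the cone and in the lattice which these subgraphs generate. This motivated the study of the cycle lattice by Averkov, Chavez, De Loera and Gillespie \cite{ACDG}; see also Goddyn's survey \cite{Goddyn}. The hard part is to pass from the cone and the lattice to an actual cover. Two conjectures of Seymour from 1979 predict that a factor of two suffices for this.

The first concerns cycles, by which we mean connected $2$-regular subgraphs. Seymour \cite{SeymourSums} proved that a vector $p \in \R^E_{\ge 0}$ is a nonnegative combination of cycles of $G=(V,E)$ if and only if it satisfies the \emph{cut condition}
\[
  p_e \le p(D \setminus e) \quad \text{for every cut $D$ and every $e \in D$}.
\]
He conjectured that if, moreover, all entries of $p$ are even integers, then $p$ is a sum of cycles. The case $p \equiv 2$ is the cycle double cover conjecture, proved by OpenAI in 2026; see \cite{Oum}. Alspach, Goddyn and Zhang \cite{AGZ} proved the weighted conjecture for graphs with no Petersen minor.

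The second concerns perfect matchings. An \emph{$r$-graph} is an $r$-regular loopless multigraph in which at least $r$ edges leave every vertex set of odd size. The \emph{generalized Berge--Fulkerson conjecture} \cite{SeymourMulti} asserts that every $r$-graph has a list of $2r$ perfect matchings covering each edge exactly twice. For $r=3$ this is the problem of finding a $6$-cycle $4$-cover. Lov\'asz \cite{Lovasz} proved the relaxation in which negative multiplicities are allowed. For recent results on multigraphs of large order and degree, see \cite{CFS}.

A lattice theorem yields covers of vectors which lie deep inside a face of the cone, in the sense that every defining inequality either is an equality or has large slack. Large weights do not ensure this, since many cuts may have small positive slack. We will see that such cuts really do create obstructions which no face lattice detects.

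\subsection*{Our Contributions}

We prove both conjectures for all weightings whose nonzero entries are large, with no assumption on the graph or on the slack of any cut.

\begin{theorem}\label{thm:cycles}
Let $G$ be a graph with $m$ edges, and let $p \in 2\Z^E_{\ge 0}$ satisfy the cut condition. If every nonzero entry of $p$ is at least $(4m)^8$, then $p$ is a sum of cycles.
\end{theorem}

\begin{theorem}\label{thm:fulkerson}
Let $G$ be an $r$-graph with $n$ vertices and $m$ adjacent pairs. If every adjacent pair is joined by at least $m^2n^4$ edges, then $G$ has a list of $2r$ perfect matchings covering each edge exactly twice.
\end{theorem}

These theorems do not settle the conjectures for small weights, and we have not optimized the thresholds. Both follow from one result on the cone $K(G)$ generated by the perfect matchings of $G$.

A \emph{Petersen partition} of $G$ is a partition of $V$ into ten sets of odd size, each inducing a connected subgraph, such that shrinking the sets gives the Petersen graph up to parallel edges. A \emph{pentagon} of the partition consists of all edges of $G$ which map to a given $5$-cycle of the Petersen graph.

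\begin{theorem}\label{thm:main}
Let $G$ be a connected simple graph with $n$ vertices and $m$ edges, and let $x \in K(G)$ be an integer vector with all entries at least $m^2n^4$. If $x(P)$ is even for every pentagon $P$ of every Petersen partition of $G$, then $x$ is a sum of perfect matchings.
\end{theorem}

One might expect that for large weights the parity hypothesis could be replaced by membership in the lattice generated by the perfect matchings of the smallest face containing $x$. This is false.

\begin{theorem}\label{thm:holes}
For all positive integers $k$ and $L$ there are a graph $G$ and a vector $x \in K(G)$, with all entries at least $L$, such that:
\begin{itemize}
\item $x$ is an integer combination of perfect matchings in the smallest face of $K(G)$ containing $x$;
\item $jx$ is not a sum of perfect matchings for any odd $j$ with $1 \le j \le k$.
\end{itemize}
The same statement holds for cycles and the cone they generate.
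\end{theorem}

The proof of Theorem~\ref{thm:main} removes perfect matchings which use at most one unit of slack on every nearly tight cut. Its starting point is a perfect matching which meets a prescribed cut in exactly three edges. Carvalho, Lucchesi and Murty \cite{CLM} proved that such a matching exists for \emph{some} suitable cut, and Abdi and Silina \cite{AS} gave a polyhedral treatment. The statement for every separating cut appears in a technical report of Campos and Lucchesi \cite{CL}. As that report is unpublished, we prove the case we need, using ideas from \cite{AS}.

Section~\ref{sec:prelim} collects background on the cone $K(G)$. In Section~\ref{sec:main} we construct the matchings to be removed and prove Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains the proofs of Theorems~\ref{thm:cycles}, \ref{thm:fulkerson} and~\ref{thm:holes}.

\section{Preliminaries}\label{sec:prelim}

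In this section and the next, $G=(V,E)$ is a connected loopless graph with $n$ vertices and $m$ edges which is \defn{matching covered}: every edge lies in a perfect matching. We identify edge sets with their incidence vectors. For the standard facts below see \cite{ELP,Lovasz,LM}.

\subsection{Matching Theory}

Write $\delta(X)$ for the cut with shore $X \subseteq V$. A cut is \defn{trivial} if one of its shores is a single vertex. A vector $z \in \R^E$ is \defn{regular} if $z(\delta(v))$ has the same value $r(z)$ at every vertex $v$. The \defn{slack} of such a vector on a set $X$ of odd size is
\[
  s_X(z) = \tfrac12\big(z(\delta(X)) - r(z)\big).
\]
It is an integer if $z$ is integral, and it lies between $0$ and $n/4$ if $z$ is a perfect matching. By Edmonds' theorem \cite{Edmonds}, $K(G)$ consists of the regular vectors $z \ge 0$ with $s_X(z) \ge 0$ for all odd sets $X$. If $G$ is bipartite, the inequalities $z \ge 0$ suffice.

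An odd set $X$, or its cut, is \defn{tight} on a face $F$ of $K(G)$ if $s_X$ vanishes on $F$. We write $\T(F)$ for the family of these sets. If only trivial cuts are tight on $K(G)$, then $G$ is a \defn{brace} if it is bipartite and a \defn{brick} otherwise. Repeatedly shrinking either shore of a nontrivial tight cut decomposes any matching covered graph into bricks and braces.

\begin{proposition}[\cite{ELP,Lovasz}]\label{prop:known}
Let $b$ be the number of bricks in such a decomposition of $G$.
\begin{enumerate}[label=(\alph*)]
\item We have $\dim K(G) = m-n+2-b$, and $b=0$ if and only if $G$ is bipartite.
\item Every brick is $3$-connected.
\item If $G$ is a simple brick other than the Petersen graph, then every integral regular vector is an integer combination of perfect matchings.
\end{enumerate}
\end{proposition}

The Petersen graph has six perfect matchings, and they form a basis of its regular vectors. Every edge lies in exactly two of them, and any two of them share exactly one edge. The complement of each is a pair of $5$-cycles. Every $5$-cycle is disjoint from one perfect matching and has two edges in each of the other five. Deleting a vertex and its neighbours leaves a $6$-cycle.

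\subsection{Faces and Graph Reductions}

Call a face $F$ of $K(G)$ \defn{full} if every edge lies in a perfect matching of $F$. A full face is determined by its tight sets. Submodularity of the cut function gives the following \defn{uncrossing} rule for $X,Y \in \T(F)$, where $F$ is full.
\begin{itemize}
\item If $|X \cap Y|$ is odd, then $X \cap Y$ and $X \cup Y$ are tight on $F$, no edge joins $X \setminus Y$ to $Y \setminus X$, and $s_X+s_Y = s_{X \cap Y}+s_{X \cup Y}$.
\item If $|X \cap Y|$ is even, then $X \setminus Y$ and $Y \setminus X$ are tight on $F$, no edge joins $X \cap Y$ to $V \setminus (X \cup Y)$, and $s_X+s_Y = s_{X \setminus Y}+s_{Y \setminus X}$.
\end{itemize}
These identities hold on \emph{all} regular vectors.

A \defn{decomposition} of a full face $F$ is a maximal family $\LL$ of pairwise non-crossing nontrivial cuts which are tight on $F$. It has fewer than $n/2$ members, and by uncrossing, their slacks define $\lin F$ within the space of regular vectors. Shrinking along these cuts yields the \defn{pieces} of $F$. The vertices of a piece are sets of $\T(F)$ which partition $V$; we call them its \defn{blocks}.

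Perfect matchings of the pieces which agree on the cuts of $\LL$ combine to a perfect matching in $F$. Every perfect matching of a piece extends in this way, so each piece is a brick or a brace. Moreover, a vector of $\lin F$ is a sum of perfect matchings as soon as its restriction to each piece is.

Let $F_0 \subseteq F$ be full faces. We say that $F_0$ \defn{splits} a piece $H$ of $F$ if some nontrivial cut of $H$ is tight on $F_0$. A decomposition of $F$ extends to one of $F_0$, in which the pieces that are not split remain pieces. If $F_0 \ne F$, then some piece is split.

A \defn{Petersen piece} is a piece whose underlying simple graph is the Petersen graph. A \defn{class} of it is the set of edges joining two adjacent blocks. A proper full face of the Petersen graph omits exactly one perfect matching $N$. A cut $D$ which is tight on this face has $2|D| = 5+|D \cap N|$, and so $D$ is trivial or $D=N$. Hence if $F_0$ splits a Petersen piece $Q$, then exactly one nontrivial cut of $Q$ is tight on $F_0$. We fix a shore $Y_Q$ of this cut. It is the union of the five blocks on a $5$-cycle.

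\begin{lemma}\label{lem:primitive}
Let $Y$ be tight on a full face. Then $G[Y]$ is connected. If $Y$ is not tight on $K(G)$, then $G[Y]$ is not bipartite, and some integral regular vector $z$ has $s_Y(z)=1$.
\end{lemma}

\begin{proof}
Each edge of $\delta(Y)$ is the only edge of this cut in some perfect matching. So $G[Y]$ has one odd component and no edge leaves an even component, which proves connectivity. If $G[Y]$ is bipartite, the same fact shows that one colour class exceeds the other by one and contains the ends of all edges of $\delta(Y)$. Then $Y$ is tight on $K(G)$.

If $Y$ is not tight on $K(G)$, both shores are therefore connected and non-bipartite. In such a graph, every integer vector on the vertices with even sum is the degree vector of an integer edge weighting. So we may give weight $2$ to one edge of $\delta(Y)$ and weight $0$ to the others, and extend to an integral vector with all degrees zero.
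\end{proof}

\begin{lemma}\label{lem:splice}
Let $F_0 \subseteq F$ be full faces.
\begin{enumerate}[label=(\alph*)]
\item If $X \in \T(F)$ and $M \in F$ is a perfect matching, then some perfect matching in $F$ agrees with $M$ on all edges meeting $X$ and has slack zero on all sets of $\T(F_0)$ disjoint from $X$.
\item If $F_0$ splits a piece $H$ of $F$, then some facet of $F$ containing $F_0$ splits $H$ and no other piece.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose a perfect matching $N \in F_0$ through the edge of $M \cap \delta(X)$, and exchange the parts of $M$ and $N$ outside $X$. The two resulting perfect matchings have sum $M+N$, so they lie in $F$. One of them is as required.

For (b), let $\delta(Y)$ be a nontrivial cut of $H$ which is tight on $F_0$. By (a), applied to a cut of $\LL$ separating $H$ from another piece, the face $F \cap \{s_Y=0\}$ splits no other piece. Take any facet of $F$ containing this face.
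\end{proof}

\section{The Integer Cone of Perfect Matchings}\label{sec:main}

In Section~\ref{subsec:facets} we study a full face together with a full facet of it. In Section~\ref{subsec:units} we obtain matchings of small slack and determine how they meet a Petersen piece. Section~\ref{subsec:proof} uses them to prove Theorem~\ref{thm:main}.

\subsection{Full Facets}\label{subsec:facets}

Throughout this subsection, $F$ is a full face with a fixed decomposition $\LL$, and $F_0$ is a full facet of $F$. By Lemma~\ref{lem:splice}(b), $F_0$ splits exactly one piece $H$, which is a brick by Lemma~\ref{lem:primitive}. Restriction maps $F$ onto $K(H)$ and $F_0$ onto a full facet of $K(H)$. For graphs with one brick, the next lemma appears in \cite{AS}.

\begin{lemma}\label{lem:equal}
All sets in $\T(F_0) \setminus \T(F)$ have the same slack function on $F$.
\end{lemma}

\begin{proof}
These functions are positive multiples of one another. By Lemma~\ref{lem:splice}(a), two such sets therefore cannot lie on opposite sides of a cut of $\LL$.

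Suppose such a set $Y$ crosses $\delta(X) \in \LL$, and choose the shore $X$ so that $|X \cap Y|$ is odd. On $F$ we have $s_Y = s_{X \cap Y}+s_{V \setminus (X \cup Y)}$, and one of the two terms vanishes. The other set has the same slack as $Y$ and crosses fewer cuts of $\LL$. So it suffices to compare cuts of $H$. The cone $K(H)$ spans all regular vectors of $H$. By Lemma~\ref{lem:primitive}, each of the slacks maps the integral regular vectors onto $\Z$. Being positive multiples of one another, they are equal.
\end{proof}

\begin{lemma}\label{lem:one-block}
Extend $\LL$ to a decomposition of $F_0$, and let $Q$ be a Petersen piece arising from $H$. Then exactly one block of $Q$ is not tight on $F$. Consequently every perfect matching in $F$ has at most one edge in each class of $Q$, and has slack at most $1$ on that block.
\end{lemma}

\begin{proof}
At least one block is a shore of a new cut, and so is not tight on $F$. Suppose that two of the blocks $X_1,\dots,X_{10}$, say $X_1$ and $X_2$, are not tight on $F$. Take a perfect matching $M \in F \setminus F_0$, and for each edge $e$ a perfect matching $N_e \in F_0$ containing $e$.

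Define $z \in \R^E$ to agree with $M$ on the edges meeting $X_1$. Since $Q-X_1$ is connected and non-bipartite, we can choose real values on its edges so that $z(\delta(X_i))=1$ for $i \ge 2$. Inside $X_i$, for $i \ge 2$, let $z$ agree with $\sum_{e \in \delta(X_i)} z_e N_e$. Then $z$ is regular with $r(z)=1$. Every cut of $\LL$ has a shore inside a block of $Q$, so $z$ has slack zero on it. Thus $z \in \lin F$. But $s_{X_1}(z)>0=s_{X_2}(z)$, contrary to Lemma~\ref{lem:equal}.
\end{proof}

We now prove the case of the Campos--Lucchesi statement that we need. The final count follows the Petersen Graph Lemma of \cite{AS}.

\begin{proposition}\label{prop:three}
Let $s$ be the common slack function of Lemma~\ref{lem:equal}. If $H$ is not a Petersen piece, then some perfect matching $M \in F$ has $s(M)=1$.
\end{proposition}

\begin{proof}
We may assume that $G=H$ is a simple brick and $F=K(G)$, and we use induction on $m$. Write $s=s_Y$, and suppose that no perfect matching has $s_Y=1$. Consider another facet $F_1$ of $F$ such that $R=F_0 \cap F_1$ is a facet of $F_0$.

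\medskip
\emph{Claim. Some edge $e$ lies in a perfect matching of $F_1$ but in none of $R$.}
\medskip

Suppose not. Let $G'$ be the spanning subgraph formed by the edges used in $F_1$. Then $R$ and $F_1$ are full faces of $K(G')$.

If $G' \ne G$, then $F_1=K(G')$. Say $G'$ omits $a$ edges and has $c$ components with $b$ bricks in total. The dimension formula, applied to each component, gives $a+b=c+1$. Here $b \ge 1$, because $K(G')$ has a proper full face. If $c \ge 2$, then $3$-connectivity gives $a \ge 3c/2 \ge c+1$, which is impossible. So either $G'=G$, or $G'=G \setminus f$ for one edge $f$ and $G'$ has exactly one brick.

In both cases the pieces of $F_1$ have fewer edges than $G$. By induction, the piece $Q$ split by $R$ is a Petersen piece. Put $Y'=Y_Q$. By Lemma~\ref{lem:equal}, $s_Y=s_{Y'}$ on $F_1$, and this function takes the values $0$ and $2$ on perfect matchings of $F_1$.

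The facet $F_1$ is defined by a linear function $g$ which equals $1$ on all perfect matchings outside $F_1$. Indeed, take $g(z)=z_f$ if $G'=G \setminus f$, and take the slack of the block in Lemma~\ref{lem:one-block} if $G'=G$. Hence $s_{Y'}-s_Y=\kappa g$ on $F$ for a constant $\kappa$. Evaluating at a matching in $F_0 \setminus F_1$ shows that $\kappa \ge 0$.

By Proposition~\ref{prop:known}(c) and Lemma~\ref{lem:primitive}, some perfect matching $M$ has $s_Y(M)$ odd. Choose $M$ with the smallest odd value. Then $M \notin F_1$ and $s_{Y'}(M) \ge s_Y(M) \ge 3$, so $M$ has at least seven edges in $\delta(Y')$. If $G'=G$, this contradicts Lemma~\ref{lem:one-block}, since the cut consists of five classes.

So $G'=G \setminus f$. As $Q$ is the only brick of $G'$, shrinking the complement of any block gives a bipartite graph. Counting the colour classes shows that if a block contains $i$ ends of $f$, then any perfect matching of $G$ leaves it by at most $1+i$ edges other than $f$. In particular, blocks containing no end of $f$ are tight on $K(G)$, and hence are single vertices. The matching $M$ can therefore have seven edges in $\delta(Y')$ in only one way. It contains $f$, two more edges joining the same two blocks as $f$, and one edge in each of the other four classes of the cut. Replace these last four edges using the other perfect matching of the Petersen graph through the first class. This keeps $f$ and lowers $s_{Y'}$, and hence $s_Y$, by $2$. This contradicts the choice of $M$ and proves the claim.

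\medskip
Let $g \ge 0$ define $F_1$, where $g$ is a coordinate if $F_1$ is not full and a slack otherwise. The coordinate $z_e$ of the claim vanishes on $R$, so it is a linear combination of $s_Y$ and $g$. Evaluating at matchings through $e$ in $F_1$ and in $F_0$, we find
\begin{equation}\label{eq:ridge}
  z_e = \frac{s_Y(z)}{\alpha}+\frac{g(z)}{\beta}
\end{equation}
for all regular $z$, where $\alpha \ge 2$ and $\beta \ge 1$ are integers. An integral $z$ with $s_Y(z)=1$ shows that $\beta \ge 2$. Thus $g=\beta \ge 2$ on the perfect matchings of $F_0 \setminus F_1$. In particular $g$ is not a coordinate, and $F_1$ is full. Moreover, by \eqref{eq:ridge}, every perfect matching outside $F_0$ contains $e$.

The cone $F_0$ has dimension $d=m-n \ge n/2$, so it has at least $d$ facets $R$. Distinct facets give distinct edges $e$, and all these edges lie in each perfect matching $M \notin F_0$. It follows that $d=n/2$, that $G$ is cubic, that $F_0$ is simplicial, and that $M$ is unique. So $K(G)$ is simplicial, with $d+1$ perfect matchings. Each of its facets is full and is defined by a slack which never takes the value $1$ on a perfect matching.

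The claim therefore applies to every pair of facets. That is, for any two perfect matchings some edge lies in these two and in no other. Hence $\binom{d+1}{2} \le m=3d$, so $d \le 5$. Since $M$ has at least five edges in $\delta(Y)$, we have $d=5$ and $n=10$. Every edge now lies in two perfect matchings, and any two perfect matchings share exactly one edge. Counting incidences gives $2|\delta(Y)|=5+5$, so $\delta(Y)=M$ and both shores induce $5$-cycles. No $4$-cycle contains two edges of $M$, since exchanging along it would give a perfect matching sharing three edges with $M$. Thus $G$ is the Petersen graph, a contradiction.
\end{proof}

\subsection{Unit Matchings}\label{subsec:units}

\begin{definition}
Let $F_0$ be a full face. A perfect matching $M \notin F_0$ is a \defn{unit} over $F_0$ if it lies in a face which has $F_0$ as a facet, and $s_X(M) \le 1$ for all $X \in \T(F_0)$.
\end{definition}

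By Lemma~\ref{lem:equal}, the second condition follows from the first as soon as $s_X(M)=1$ for one set $X \in \T(F_0)$.

\begin{proposition}\label{prop:unit}
Let $F_0 \subseteq F$ be full faces. If $F_0$ splits a piece $H$ of $F$ which is not a Petersen piece, then $F$ contains a unit over $F_0$.
\end{proposition}

\begin{proof}
We use induction on $\dim F$. If $F_0$ also splits another piece, Lemma~\ref{lem:splice}(b) gives a facet of $F$ which contains $F_0$ and still has $H$ as a piece, and induction applies. So assume that only $H$ is split. If $F_0$ is a facet of $F$, apply Proposition~\ref{prop:three}.

Otherwise let $F_1 \supsetneq F_0$ be a facet of $F$. Then $F_0$ splits a piece $Q$ of $F_1$ which arises from $H$. By induction we may assume that $Q$ is a Petersen piece. Let $X$ be the block given by Lemma~\ref{lem:one-block}. Modulo $\lin F_0$, the cone $F$ is generated by those of its faces which have $F_0$ as a facet. So one of these faces contains a perfect matching $M$ with $s_X(M)>0$. Then $s_X(M)=1$, and $M$ is a unit.
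\end{proof}

Removing a unit may change the parity of a pentagon. The next lemma shows that this happens only in one configuration, in which the change can be undone.

Let $Q$ be a Petersen piece of a full face $F$, and let $F_0 \subseteq F$ be a full face which splits $Q$. Write $P_Q$ for the pentagon formed by the five classes inside $Y_Q$. A perfect matching has a \defn{claw} at $Q$ with \defn{centre} $X$, where $X$ is a block of $Q$, if it has slack $1$ on $X$, slack $0$ on $Y_Q$, and slack $0$ on every set of $\T(F_0)$ contained in another block.

\begin{lemma}\label{lem:claw}
In this situation the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $M$ is a unit over $F_0$ and $|M \cap P_Q|$ is odd, then $M$ has a claw at $Q$.
\item If a perfect matching $M$ has a claw at $Q$ with centre $X$, then there is a perfect matching which agrees with $M$ on the edges meeting $X$, has the same slack as $M$ on every set of $\T(F_0)$ contained in a block, and has slack $1$ on $Y_Q$.
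\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_{10}$ be the blocks. Suppose that $M$ has exactly one edge in each of the three classes at $X_1$. The six blocks other than $X_1$ and its neighbours form a $6$-cycle. Keep the edges of $M$ meeting $X_1$, add either perfect matching of this $6$-cycle, and extend inside each of $X_2,\dots,X_{10}$ by a matching of $F_0$. We obtain two perfect matchings, each with slack zero on all sets of $\T(F_0)$ contained in one of $X_2,\dots,X_{10}$. The cut $\delta(Y_Q)$ contains one class at $X_1$ and two classes of the $6$-cycle, and these two belong to the same perfect matching of the $6$-cycle. So we may name the two matchings $M_0$ and $M_1$, with $s_{Y_Q}(M_i)=i$. This proves (b), since a claw has one edge in each class at its centre.

For (a), note that a unit leaves each block by one or three edges. Call a class odd if it contains an odd number of edges of $M$. If each block met only one odd class, the odd classes would form a perfect matching of the Petersen graph, and $|M \cap P_Q|$ would be even. So $M$ has one edge in each class at some block $X_1$, and $M_0$ is defined.

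Let $F'$ be the face which contains $M$ and has $F_0$ as a facet. It suffices to show that $M_0 \in F'$. Indeed, $s_{X_1}(M)=s_{X_1}(M_0)=1$ then gives $M-M_0 \in \lin F_0$, so $M$ has a claw because $M_0$ does.

Let $Z \in \T(F')$, where we may assume that $|Z \cap X_1|$ is odd, and put $U=Z \cup X_1$. Uncrossing in $\T(F_0)$ gives $s_Z+s_{X_1}=s_{Z \cap X_1}+s_U$. Since $s_Z(M)=0$, and $M$ and $M_0$ agree on the edges meeting $X_1$,
\[
  s_Z(M_0)=s_U(M_0)-s_U(M).
\]
We must show that the right side is not positive. Let $W$ be the union of the blocks which meet $U$ in an odd number of vertices. Uncrossing $U$ with $X_2,\dots,X_{10}$ in turn shows that $W \in \T(F_0)$ and $s_U(M_0)=s_W(M_0)$. Now $\delta(W)$ is either $\delta(Y_Q)$ or the cut of a block, and $X_1 \subseteq W$. So $s_U(M_0)=0$ unless $W=X_1$, in which case $s_U(M_0)=1$.

Suppose then that $W=X_1$, so that $U_i=U \cap X_i$ has even size for all $i \ge 2$. Fix a neighbour $X_i$ of $X_1$. Uncrossing $U$ with the other eight blocks shows that $X_1 \cup U_i \in \T(F_0)$. Uncrossing this set with $X_i$ shows that no edge joins $U_i$ to $V \setminus (X_1 \cup X_i)$. Consider the unique edge of $M$ from $X_1$ to $X_i$. If it ends outside $U_i$, it belongs to $\delta(U)$. If it ends in $U_i$, then by parity $M$ has an edge from $U_i$ to $X_i \setminus U_i$, which belongs to $\delta(U)$. The three neighbours of $X_1$ thus give three distinct edges of $M \cap \delta(U)$. Hence $s_U(M) \ge 1$, as required.
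\end{proof}

\subsection{Decomposing Vectors with Large Entries}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $x$ is positive, $G$ is matching covered. We proceed in four steps.

\medskip
\emph{Step 1: choosing a face.} Call an odd set $X$ \emph{nearly tight} if $s_X(x)<m^2n^3$. Write $x$ as a nonnegative combination of perfect matchings. Those with positive slack on a given nearly tight set have total coefficient less than $m^2n^3$. Since every entry of $x$ is at least $m^2n^4$, any $n$ nearly tight sets are tight on a common full face.

The slacks of the tight sets of a full face span a space of dimension less than $n/2$. The same bound therefore holds for the slacks of all nearly tight sets. Choosing a basis among them, we see that all nearly tight sets are tight on one full face. Let $F_0$ be a minimal full face contained in it.

For each edge choose a perfect matching of $F_0$ containing it, and let $w$ be $mn^2$ times the sum of these $m$ matchings. Then $mn^2 \le w_e \le x_e$ for every edge $e$. The slack of $w$ is zero on nearly tight sets and at most $m^2n^3$ on all odd sets. Hence $x-w \in K(G)$. By Carath\'eodory's theorem, $x-w$ is a nonnegative combination of at most $m$ perfect matchings. Remove an even number of copies of each, leaving a coefficient in $[0,2)$. It remains to decompose an integral vector $y \in K(G)$ with
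\begin{equation}\label{eq:y}
  y \equiv x \pmod 2, \qquad y_e \ge mn^2 \ \ (e \in E), \qquad s_X(y) \le mn/2 \ \ (X \in \T(F_0)).
\end{equation}

\medskip
\emph{Step 2: removing units.} Let $z$ be an integral regular vector with $s_X(z) \ge 0$ for all $X \in \T(F_0)$. Adding a large multiple of a relative interior point of $F_0$ moves $z$ into the relative interior of a full face $F(z) \supseteq F_0$. Its tight sets are the sets $X \in \T(F_0)$ with $s_X(z)=0$, and $z \in \lin F(z)$. If $F(z)$ contains a unit $M$ over $F_0$, then $z-M$ again has nonnegative slack on all of $\T(F_0)$.

Starting from $y$, subtract such units $M_1,\dots,M_t$ for as long as possible. Each lowers the total slack on the cuts of a fixed decomposition of $F_0$, so $t \le mn^2/4$ by \eqref{eq:y}. Put $y'=y-\sum_i M_i$ and $F=F(y')$, and fix a decomposition $\LL$ of $F$. By Proposition~\ref{prop:unit}, every piece of $F$ split by $F_0$ is a Petersen piece.

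\medskip
\emph{Step 3: correcting parities.} Let $Q$ be a split piece. Summing the degrees of the five blocks in $Y_Q$ gives
\[
  s_{Y_Q}(y')=2r(y')-y'(P_Q).
\]
The blocks of $Q$ form a Petersen partition by Lemma~\ref{lem:primitive}, so $y(P_Q)$ is even. If $s_{Y_Q}(y')$ is odd, then some $M_i$ therefore has an odd number of edges in $P_Q$. By Lemma~\ref{lem:claw}(a) it has a claw at $Q$. Replace it as in Lemma~\ref{lem:claw}(b). This lowers the slack of the remainder on $Y_Q$ by one, to a nonnegative even number. It changes neither the slacks on the cuts of $\LL$ nor those on the sets $Y_{Q'}$ with $Q' \ne Q$, since each of these cuts has a shore in a block of $Q$.

The same matching may be needed for two pieces $Q$ and $Q'$. There are blocks $B$ of $Q$ and $B'$ of $Q'$ with $B \cup B'=V$. The cut of the centre at $Q$ has slack $1$ and has a shore inside $B'$, so $B'$ is the centre at $Q'$. Likewise $B$ is the centre at $Q$. The replacement at $Q$ changes no edge meeting $B \supseteq V \setminus B'$, so it preserves the claw at $Q'$. Hence all replacements can be made in turn.

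Let $y''$ be $y$ minus the resulting $t$ perfect matchings. Then $y'' \in \lin F$, all entries of $y''$ are at least $3mn^2/4$, and for each split piece $Q$ the slack $s_{Y_Q}(y'')$ is an even number between $0$ and $mn/2$.

\medskip
\emph{Step 4: decomposing the pieces.} It suffices to decompose the restriction of $y''$ to each piece of $F$.

A piece $H$ which is not split is also a piece of $F_0$. The cone $K(H)$ has no proper full face, since its preimage would be a proper full face of $F_0$. So all facets of $K(H)$ are defined by coordinates, and $K(H)$ consists of all nonnegative regular vectors of $H$. Any integral vector in it is decomposed by repeatedly subtracting a perfect matching contained in its support.

For a split piece $Q$, add up the entries of $y''$ in each class, and expand the result in the six perfect matchings of the Petersen graph. The coefficient of the matching $\delta(Y_Q)$ is $\lambda=s_{Y_Q}(y'')/2$, an integer between $0$ and $mn/4$. Each other matching shares one class with $\delta(Y_Q)$, and its coefficient is the weight of that class minus $\lambda$. All six coefficients are thus nonnegative integers. Distributing the parallel edges among the copies of these matchings completes the proof.
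\end{proof}

\section{Applications to Covering Problems}\label{sec:applications}

\subsection{The Conjectures of Seymour}

\begin{proof}[Proof of Theorem~\ref{thm:fulkerson}]
We may treat the components separately. Let $x$ be the vector of edge multiplicities on the underlying simple graph. It lies in the cone of perfect matchings by Edmonds' theorem, and $2x$ satisfies the hypotheses of Theorem~\ref{thm:main}. So $2x$ is a sum of $2r$ perfect matchings. Assign each edge of $G$ to two of the matchings which use its pair of ends.
\end{proof}

For cycles we use the classical device of expanding each vertex into a clique.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Loops are cycles, and edges of weight zero may be deleted. So we may assume that $G$ is connected and loopless and that $p>0$. By the cut condition, all degrees are at least two.

Replace each vertex $v$ by a complete graph $K_v$ whose order $q_v$ is the least even number with $q_v \ge \max\{4,\deg(v)\}$. Attach the edges at $v$ to distinct vertices of $K_v$. The resulting simple graph $G'$ has at most $4m$ vertices, so its threshold in Theorem~\ref{thm:main} is at most $(4m)^8$.

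Since $p$ is even and the cliques are non-bipartite, $p$ extends to an integer vector $z$ on $G'$ with all degrees zero. Let $u$ equal $1/(q_v-1)$ on the edges of $K_v$ and $0$ on the edges of $G$. Put $x=z+ru$, where $r$ is a large common multiple of the numbers $2(q_v-1)$. Then $x$ is integral and regular of degree $r$, and all its entries are at least $(4m)^8$.

We check that $x \in K(G')$. An odd set $X$ which contains $a_v$ vertices of $K_v$ has
\[
  u(\delta(X))=\sum_v \frac{a_v(q_v-a_v)}{q_v-1} \ge 1.
\]
If the inequality is strict, then $x(\delta(X)) \ge r$ for large $r$. Otherwise, up to complementation, $X$ consists of the cliques of a set $S \subseteq V$ and one further vertex $t$. If an edge $e$ of $G$ joins $t$ to a clique of $S$, then $x(\delta(X))=r+p(\delta(S))-2p_e$, which is at least $r$ by the cut condition. If not, then $x(\delta(X))=r+p(\delta(S))$.

The edges on which $x$ is odd lie inside the cliques, and an even number of them meet each vertex. They therefore form a sum of triangles modulo $2$. As the Petersen graph has no triangle, a triangle of $G'$ has an even number of edges between any two parts of a Petersen partition. So every pentagon has even weight, and Theorem~\ref{thm:main} writes $x$ as a sum of perfect matchings. Each of these leaves every clique by an even number of edges, and hence restricts to an edge-disjoint union of cycles of $G$. These cycles sum to $p$.
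\end{proof}

\subsection{Obstructions Beyond the Lattice}

In the following construction, many copies of the Petersen graph compete for the slack of two cuts.

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Fix an edge $ab$ of the Petersen graph, a perfect matching $N$ containing it, and an odd integer $t>2k$. Let $R_1,\dots,R_t$ be copies of the graph obtained by deleting $a$ and $b$. Add triangles on $A=\{a_0,a_1,a_2\}$ and $B=\{b_0,b_1,b_2\}$, and the edge $a_0b_0$. In each copy, join the two former neighbours of $a$ to $a_1$ and $a_2$ respectively, and those of $b$ to $b_1$ and $b_2$. This defines $G$.

For a perfect matching $S$ of the Petersen graph, let $S^i$ be the perfect matching of $G$ which follows $S$ on the edges meeting $R_i$, follows $N$ on the other copies, and has one edge in each triangle. These matchings cover all edges of $G$ and have slack zero on $A$ and $B$.

Let $M_i$ be the perfect matching which uses $a_0b_0$, all four edges leaving $R_i$ and the two edges on the remaining vertices of $R_i$, and which follows $N$ on the other copies. Then $s_A(M_i)=s_B(M_i)=1$. The six edges of $M_i$ meeting $R_i$ correspond to the edges of the Petersen graph which lie in neither perfect matching through $ab$. Hence $M_i$ agrees with
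\[
  d_i=\frac12\Big(\sum_{S \not\ni ab} S^i-\sum_{S \ni ab} S^i\Big)
\]
on all edges meeting the copies, and $M_i-d_i$ does not depend on $i$. For a large integer $c$ put
\[
  x=M_1+\sum_{i=2}^t (M_i-M_1)+c\sum_{i,S} S^i.
\]
Since $M_i-M_1=d_i-d_1$, the vector $x$ is a combination of all the $M_i$ and $S^i$ with positive coefficients. So $x \in K(G)$, these matchings lie in the smallest face containing $x$, and $x$ is an integer combination of them. All entries of $x$ are at least $L$ when $c$ is large, and $s_A(x)=s_B(x)=1$.

Choose a $5$-cycle $P_i$ in each $R_i$. A perfect matching of $G$ with at most one edge from $R_i$ to $A$ and at most one from $R_i$ to $B$ induces a perfect matching of the Petersen graph, and so meets $P_i$ evenly. On the other hand, $M_i(P_i)=d_i(P_i)$ is a sum of five terms $\pm1$, and so is odd. Each $M_i$ has an odd coefficient in the definition of $x$. Thus $x(P_i)$ is odd for every $i$.

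Suppose that $jx$ is a sum of perfect matchings, with $j$ odd. For each $i$, one of them matches both $a_1$ and $a_2$, or both $b_1$ and $b_2$, into $R_i$. A matching which matches $a_1$ and $a_2$ into a copy does so for only one copy, and it contains $a_0b_0$, so it has slack $1$ on $A$. The same holds for $B$. Therefore
\[
  t \le s_A(jx)+s_B(jx)=2j,
\]
and $j>k$.

For cycles, let $M=N^1$. The linear map which replaces $z_e$ by $r(z)-z_e$ for each $e \in M$ sends a perfect matching $M'$ to $M \mathbin{\triangle} M'$, a disjoint union of cycles. So the image $p$ of $x$ lies in the cone of cycles, and is an integer combination of cycles in its smallest face. Its entries are at least $L$. At each vertex, the edge of $M$ carries half the weight of $p$. Hence every cycle $C$ in a decomposition of $jp$ is $M$-alternating. Summing the perfect matchings $M \mathbin{\triangle} C$, and adding copies of $M$ if necessary, would then write $jx+c'M$ as a sum of perfect matchings for some integer $c' \ge 0$. Adding copies of $M$ changes neither the slacks on $A$ and $B$ nor the parities on the cycles $P_i$, so the preceding argument again gives $j>k$.
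\end{proof}

\end{document}
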